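\documentclass[aps,prd,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Lh}{\hat{\mathbf{L}}}
\newcommand{\Jh}{\hat{\mathbf{J}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\chieff}{\chi_{\rm eff}}
\newcommand{\Pout}{P_{\rm out}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Closed-form precession harmonics for all gravitational-wave multipoles of two-spin binary black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frequency-domain models of the gravitational-wave (GW) signal from precessing binary black holes rotate the multipoles of a non-precessing signal, and treat the rotation as slow when taking the Fourier transform. We present a construction that does not need this approximation. We show that orbit-averaged two-spin precession is exactly the motion of a heavy symmetric top, and use this to split every multipole into precession harmonics with closed-form amplitudes. For degree $\ell$, each amplitude is a polynomial of degree $2\ell-1$ in the harmonic index divided by a hyperbolic sine or cosine. We do not expand in the spins, the mass ratio or the nutation amplitude. Each harmonic is then transformed at its own stationary point. We prove that the relative error with respect to the exact Fourier transform of the rotated inspiral is $\Pout^{1/2}+O(\eps)$. Here $\eps$ measures the ratio of the precession and radiation-reaction times, and $\Pout$ is the explicitly known power in the omitted harmonics. The remainder becomes $O(\eps^{1/2})$ if the binary crosses a nutational resonance. In the same limit the error generically remains of order one for the prescription used in {\tt PhenomPv3HM} and its successors, and for shifted uniform asymptotics of any fixed order. Our results are analytical and concern the inspiral. We have not compared them with numerical relativity.
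\end{abstract}

\maketitle

\section{Introduction}

The LIGO, Virgo and KAGRA collaborations have now reported several hundred compact binary mergers, whose properties are inferred by comparing the data with waveform models~\cite{GWTC5}. Binaries with unequal masses radiate appreciably in multipoles beyond the quadrupole. If the spins are tilted, the orbital plane precesses and modulates each multipole~\cite{Apostolatos}. If both black holes spin, the plane also nutates~\cite{Kesden}.

These effects are usually modelled by ``twisting up'': a non-precessing signal is placed in a frame that follows the orbital plane and is rotated to an inertial frame~\cite{Schmidt,Boyle,PhenomP}. Khan, Ohme, Chatziioannou and Hannam~\cite{Khan} built the first frequency-domain inspiral-merger-ringdown model of this kind with higher multipoles, {\tt PhenomPv3HM}. It combines the multipoles of Ref.~\cite{London} with the approximate two-spin angles of Ref.~\cite{Chatziioannou}. Its successors {\tt PhenomXPHM}~\cite{XPHM,XPHMST}, {\tt PhenomXO4a}~\cite{XO4a} and {\tt PhenomXPNR}~\cite{XPNR} improve the multipoles and the angles, and add calibration to numerical relativity (NR).

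During the inspiral, all of these models evaluate the rotation at the stationary point of the \emph{non-precessing} signal. This requires the frame to move little during the time that contributes to one frequency. In terms of the orbital velocity $v$, that time scales as $v^{-11/2}$ and the precession period as $v^{-5}$, so the approximation is not controlled by the post-Newtonian (PN) expansion. Shifted uniform asymptotics (SUA)~\cite{SUA} corrects it by sampling the rotation at several times, and is used in the EFPE inspiral models~\cite{EFPE,pyEFPE}, most recently {\tt pyEFPEHM}~\cite{pyEFPEHM}. Further corrections and a numerical convolution scheme were given in Ref.~\cite{Marsat}. Time-domain models~\cite{TPHM,SEOB} avoid the problem by sampling the signal and transforming it numerically.

An alternative is to write the rotation as a sum of harmonics and to transform each one separately. This has been done for a single spin~\cite{Lundgren} and for nearly aligned spins~\cite{Klein13}, and the single-spin harmonics~\cite{Fairhurst} underlie recent searches~\cite{Dhurkunde,Zhou}. For two generic spins the Euler angles are known as elliptic integrals~\cite{EFPE}, but to our knowledge the harmonic amplitudes have not been found. The closest results are those of Zhao, Kesden and Gerosa~\cite{Zhao}, who expanded the orbital angular momentum in harmonics with coefficients given by quadratures, and of Loutrel, Pani and Yunes~\cite{Loutrel}, who expanded functions of the opening angle in the nutation phase and then applied SUA.

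In this work we obtain these amplitudes exactly, for every multipole, in Eq.~(\ref{eq:C}). They lead to the frequency-domain model in Eq.~(\ref{eq:model}). We derive its error, Eq.~(\ref{eq:error}), and a lower bound on the error of the {\tt Phenom} and SUA prescriptions, Eq.~(\ref{eq:lower}). The improvement is in the twisting-up step. We do not show a smaller mismatch against NR than the calibrated models achieve.

Section~\ref{sec:method} derives the harmonics and the model. Section~\ref{sec:assess} establishes its accuracy and compares it with the earlier prescriptions. Section~\ref{sec:discussion} discusses what remains to be done.

\section{Method}
\label{sec:method}

\subsection{Precession Dynamics}

We use geometric units with $m_1+m_2=1$ and set $\eta=m_1m_2$. The orbital angular momentum is $\bL=L\Lh$, and we define $v=\eta/L$. We also write
\begin{gather}
\bS=\bS_1+\bS_2,\qquad \bJ=\bL+\bS,\qquad \bs_i=\bS_i/m_i,\nonumber\\
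\bs=\bs_1+\bs_2,\qquad P=\bL\cdot\bs=L\chieff .
\end{gather}
The leading spin-orbit and spin-spin terms of the Hamiltonian are~\cite{Damour}
\begin{equation}
\frac{1}{2r^3}\Big\{\bL\cdot(\bS+3\bs)+\eta\big[3(\bs\cdot\hat{\mathbf r})^2-s^2\big]\Big\}.
\end{equation}
On a circular orbit $r=v^{-2}$, and $(\bs\cdot\hat{\mathbf r})^2$ averages to $(s^2-\chieff^2)/2$. The combination $2\bL\cdot\bS+\eta s^2$ equals $J^2$ up to terms that depend only on $L$ and the spin magnitudes. Collecting such terms in $H_0$, we find
\begin{equation}
H=H_0(L)+v^6\left(\frac{J^2}{4}+\frac{3P}{2}-\frac{3\eta P^2}{4L^2}\right).
\label{eq:H}
\end{equation}
Thus $H$ is a function of the three commuting quantities $L$, $J$ and $P$ (see Refs.~\cite{Tanay,Colin} for related Hamiltonian treatments). Define
\begin{equation}
\Omega_J=\frac{\partial H}{\partial J}=\frac{v^6J}{2},\qquad
g=\frac{\partial H}{\partial P}=\frac{3v^6}{2}(1-v\chieff).
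\end{equation}
The equations of motion are
\begin{align}
\dot{\bs}_i&=\Big(\Omega_J\Jh+\frac{g}{m_i}\bL\Big)\times\bs_i,\nonumber\\
\dot{\Lh}&=\big(\Omega_J\Jh+g\,\bs\big)\times\Lh .
\label{eq:eom}
\end{align}
These are the 2PN precession equations~\cite{Racine} on which the angles of {\tt PhenomPv3HM} are based.

Our derivations hold for any smooth $H(L,J,P)$ with $g\neq0$. This allows the averaged spin-orbit coupling to be included at any PN order. For unequal masses that coupling is a combination of $\bL\cdot\bS$ and $P$ with $L$-dependent coefficients. Replacing $\bL\cdot\bS$ by $(J^2-L^2)/2$ in its PN corrections changes only spin-spin terms beyond leading order.

\subsection{Reduction to a Heavy Top}

The key step is to introduce
\begin{equation}
\bp=g\big(\bs+\Lh/v\big),\qquad \Gamma=g^2J/v .
\end{equation}
We work in axes that rotate about $\hat{\mathbf z}=\Jh$ at the rate $\Omega_J$. Since $\bs_1/m_1+\bs_2/m_2=(\bs-\bS)/\eta$, Eq.~(\ref{eq:eom}) gives $\dot{\bs}=(g/v)\,\Lh\times(\bs-\bJ)$. The term in $\Lh\times\bs$ cancels against $\dot{\Lh}/v$, which leaves
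\begin{equation}
\dot{\Lh}=\bp\times\Lh,\qquad \dot{\bp}=\Gamma\,\hat{\mathbf z}\times\Lh .
\label{eq:top}
\end{equation}
These are the equations of a heavy top with unit moments of inertia, axis $\Lh$ and angular velocity $\bp$.

Let $u=\Jh\cdot\Lh$. The top conserves $p_L=\bp\cdot\Lh$, $p_J=\bp\cdot\Jh$ and $\En=p^2/2+\Gamma u$. In terms of the binary parameters,
\begin{align}
p_L&=g(\chieff+1/v),\nonumber\\
Jp_J&=Lp_L+g\big(Y+m_1s_1^2+m_2s_2^2\big),\\
\En&=g^2\Big(Y+\frac{s_1^2+s_2^2}{2}+\frac{\chieff+L}{v}+\frac{1}{2v^2}\Big),\nonumber
\end{align}
where $Y=(J^2-L^2-S_1^2-S_2^2)/(2\eta)$. Squaring the triple product $\dot u=\hat{\mathbf z}\cdot(\bp\times\Lh)$ gives
\begin{align}
\dot u^2&=2(\En-\Gamma u)(1-u^2)-p_J^2-p_L^2+2p_Jp_Lu\nonumber\\
&\equiv V(u)=2\Gamma(u-u_1)(u-u_2)(u-u_3).
\label{eq:cubic}
\end{align}
With $p_\pm=p_J\pm p_L$ we have $V(\mp1)=-p_\pm^2$, so $-1\le u_1\le u_2\le1\le u_3$.

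We assume that $J>0$ and that the roots are distinct. This excludes only the separatrix $u_2=u_3$ and binaries that do not nutate, which we recover as a limit in Sec.~\ref{sec:limits}. The solution of Eq.~(\ref{eq:cubic}) is the known nutation~\cite{Chatziioannou},
\begin{gather}
u=u_1+(u_2-u_1)\sn^2(\lambda t,k),\nonumber\\
\lambda^2=\frac{\Gamma(u_3-u_1)}{2},\qquad k^2=\frac{u_2-u_1}{u_3-u_1}.
\end{gather}
We follow Ref.~\cite{DLMF} for elliptic and theta functions, with $k'^2=1-k^2$, $K=K(k)$ and $K'=K(k')$, and define
\begin{equation}
\Omega_\psi=\frac{\pi\lambda}{K},\qquad \rho=\frac{\pi K'}{K},\qquad t_*=\frac{i\rho}{\Omega_\psi}.
\end{equation}
The function $u(t)$ has periods $2\pi/\Omega_\psi$ and $2t_*$. It has one double pole per cell, at $t_*$, and is even about this pole. Its mean on the real axis is $\bar u=u_3-(u_3-u_1)E(k)/K$. We call $\psi=\Omega_\psi t$ the nutation phase.

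We must still fix the rotation of the co-precessing frame about $\Lh$. Because $\bL$ generates rotations of the orbit, the triad attached to the mean orbital motion has angular velocity
\begin{equation}
\partial H/\partial\bL=\Omega_J\Jh+g\,\bs+(\partial H/\partial L)\Lh .
\end{equation}
We define the co-precessing frame $R(t)$ to have third axis $\Lh$ and angular velocity
\begin{equation}
\mathbf W=\Omega_J\Jh+\bp-\Omega_L\Lh,\qquad \Omega_L=p_L+\Omega_J\bar u .
\label{eq:W}
\end{equation}
The two angular velocities differ by a constant multiple of $\Lh$. The mean orbital phase therefore advances uniformly in our frame, as it does in the non-precessing signal that is to be twisted.

Since $\mathbf W\cdot\Lh=\Omega_J(u-\bar u)$, our frame satisfies the minimal-rotation condition~\cite{Boyle} on average. It differs from the minimal-rotation frame by the periodic angle $\Omega_JZ$, where
\begin{equation}
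Z(\psi)=\frac{1}{\Omega_\psi}\int_0^\psi(u-\bar u)\,d\psi' .
\label{eq:Z}
\end{equation}
In the minimal-rotation frame the same angle appears in the orbital phase, and the two contributions to the waveform cancel.

\subsection{Harmonics of the Frame}

By Eq.~(\ref{eq:W}), $R=R_z(\Omega_Jt)\,R_{\rm top}\,R_z(-\Omega_Lt)$, where $R_{\rm top}=R_z(\alpha)R_y(\beta)R_z(\gamma)$ has angular velocity $\bp$ and $u=\cos\beta$. We describe it by the Cayley-Klein parameters
\begin{equation}
a_+=\cos\frac\beta2\,e^{-i(\alpha+\gamma)/2},\qquad
a_-=\sin\frac\beta2\,e^{-i(\alpha-\gamma)/2}.
\end{equation}
It is classical that for a heavy top these are quotients of theta functions~\cite{FKlein}, and so is the expansion of such quotients in trigonometric series~\cite{Hermite,Lerch}. We derive the form that we need.

The relations $p_J=\dot\alpha+u\dot\gamma$ and $p_L=\dot\gamma+u\dot\alpha$ give $\dot\alpha\pm\dot\gamma=p_\pm/(1\pm u)$. Hence
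\begin{equation}
\frac{\dot a_\pm}{a_\pm}=\frac{\pm\dot u-ip_\pm}{2(1\pm u)} .
\label{eq:logder}
\end{equation}
The right-hand side is an elliptic function. Near $t_*$ it equals $-1/(t-t_*)+O(t-t_*)$. For $p_\pm\neq0$ its denominator has two simple zeros per cell. At one of them the numerator also vanishes. At the other $\dot u=\mp ip_\pm$, and the residue is $+1$. So $a_\pm$ has one simple pole and one simple zero per cell.

To locate the zeros we use $u(t_*+\tau)=u_1+(u_3-u_1)/\sn^2(\lambda\tau,k)$. For real $\xi$, Jacobi's imaginary transformation gives
\begin{align}
u\big(t_*+i\xi/\lambda\big)&=u_3-(u_3-u_1)/\sn^2(\xi,k'),\nonumber\\
u\big(t_*+(K+i\xi)/\lambda\big)&=u_3-(u_3-u_2)\sn^2(\xi,k').
\end{align}
The zero of $a_+$ lies on the first line and that of $a_-$ on the second, and $\dot u=-i\lambda\,du/d\xi$ fixes the sign of $\xi$. In terms of $x=\pi\xi/(2K)$, with $|x|\le\rho/2$, the zeros are at
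\begin{align}
\sn\Big(\frac{2Kx_+}{\pi},k'\Big)&=\sgn(p_+)\sqrt{\frac{u_3-u_1}{u_3+1}},\nonumber\\
\sn\Big(\frac{2Kx_-}{\pi},k'\Big)&=\sgn(p_-)\sqrt{\frac{u_3-1}{u_3-u_2}} .
\label{eq:x}
\end{align}

Set $z=\Omega_\psi(t-t_*)/2$, $z_+=ix_+$ and $z_-=\pi/2+ix_-$, and let $\theta_1$ have nome $e^{-\rho}$. Two elliptic functions with the same simple poles and residues differ by a constant, so
\begin{equation}
a_\pm\propto e^{-i\Omega_\pm t}\,\frac{\theta_1(z-z_\pm)}{\theta_1(z)},\qquad
\Omega_\pm=\frac{i\Omega_\psi}{2}\frac{\theta_1'(z_\pm)}{\theta_1(z_\pm)} .
\label{eq:theta}
\end{equation}
The value of $\Omega_\pm$, which is real, follows because Eq.~(\ref{eq:logder}) has no constant term at $t_*$. The theta quotient has period $2\pi/\Omega_\psi$. Since $\theta_1(z+i\rho)=-e^{\rho-2iz}\theta_1(z)$, it is multiplied by $\pm e^{-2x_\pm}$ under $t\to t+2t_*$.

Now let $f$ be any meromorphic function with period $2\pi/\Omega_\psi$, with poles only at $t_*$ and its translates, and with $f(t+2t_*)=\mu f(t)$. Integrating around the cell centred on $t_*$ shows that its mean on the real axis satisfies
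\begin{equation}
(1-\mu)\langle f\rangle=i\Omega_\psi\,{\rm Res}_{t_*}f .
\label{eq:contour}
\end{equation}
We apply this to $f=a_\pm e^{i(\Omega_\pm+n\Omega_\psi)t}$, for which $\mu=\pm e^{-2(x_\pm+n\rho)}$ and the residue is proportional to $e^{-n\rho}$. The result is
\begin{align}
a_+&=N_+\sum_{n\in\mathbb Z}\frac{e^{-i(\Omega_++n\Omega_\psi)t}}{\sinh(x_++n\rho)},\nonumber\\
a_-&=N_-\sum_{n\in\mathbb Z}\frac{e^{-i(\Omega_-+n\Omega_\psi)t}}{\cosh(x_-+n\rho)} .
\label{eq:aseries}
\end{align}

We choose the origins of $\alpha$ and $\gamma$ so that $N_\pm>0$. The complex conjugates, continued from real $t$, are then $\bar a_\pm(t)=a_\pm(-t)$. Put $t=t_*-iy$ and $\kappa_\pm=\rho\Omega_\pm/\Omega_\psi-x_\pm$. As $y\to0^+$, the geometric tails of the series give
\begin{equation}
a_\pm\sim\frac{2N_\pm e^{\kappa_\pm}}{\Omega_\psi y},\qquad
\bar a_\pm\sim\mp\frac{2N_\pm e^{-\kappa_\pm}}{\Omega_\psi y}.
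\label{eq:tails}
\end{equation}
On the other hand $a_\pm\bar a_\pm=(1\pm u)/2$, and $(du/dy)^2=-V(u)$ determines the even Laurent series
\begin{equation}
u=-\frac{2}{\Gamma y^2}+\frac{\En}{3\Gamma}+O(y^2).
\label{eq:laurent}
\end{equation}
Comparing the double poles, we find $N_\pm=\Omega_\psi/(2\sqrt\Gamma)$.

These formulas extend to $p_\pm=0$ by continuity. When $p_\pm$ changes sign, Eq.~(\ref{eq:x}) can make $x_\pm$ jump by $\rho$ and $\Omega_\pm$ by $\Omega_\psi$, which only relabels $n$ (compare Ref.~\cite{Zhao}). We instead follow the simple zero of $a_\pm$ continuously, so that all quantities are smooth in $L$ and $J$.

\subsection{Higher Multipoles}

The Wigner matrix $D^\ell_{mm'}=e^{-im\alpha}d^\ell_{mm'}(\beta)e^{-im'\gamma}$ is the homogeneous polynomial
\begin{multline}
\mathcal D^\ell_{mm'}(a_+,\bar a_+,a_-,\bar a_-)\\
=\mathcal N\sum_j\frac{(-1)^{m-m'+j}\,a_+^{\ell+m'-j}\,\bar a_+^{\ell-m-j}\,a_-^{m-m'+j}\,\bar a_-^{j}}
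{(\ell+m'-j)!\,(\ell-m-j)!\,(m-m'+j)!\,j!},
\label{eq:wigner}
\end{multline}
where $\mathcal N^2=(\ell+m)!(\ell-m)!(\ell+m')!(\ell-m')!$ and all exponents are non-negative. In every term the power of $a_\pm$ exceeds that of $\bar a_\pm$ by $m\pm m'$. The products $a_\pm\bar a_\pm$ are elliptic, so all terms transform in the same way under both periods. We can therefore apply Eq.~(\ref{eq:contour}) to the whole matrix element. Define
\begin{align}
\nu_n&=(m+m')\Omega_++(m-m')\Omega_-+n\Omega_\psi,\nonumber\\
X_n&=(m+m')x_++(m-m')x_-+n\rho .
\end{align}
The function $f=D^\ell_{mm'}(R_{\rm top})e^{i\nu_nt}$ is periodic, and its multiplier is $\mu=(-1)^{m-m'}e^{-2X_n}$.

To find its residue, we integrate Eq.~(\ref{eq:logder}) near the pole and use Eq.~(\ref{eq:tails}). This gives
\begin{equation}
a_\pm=\frac{e^{\kappa_\pm}F_\pm(y)}{\sqrt\Gamma\,y},\qquad
\bar a_\pm=\mp\frac{e^{-\kappa_\pm}F_\pm(-y)}{\sqrt\Gamma\,y},
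\end{equation}
where
\begin{align}
F_\pm(y)&=\Big[\mp\frac{\Gamma y^2}{2}(1\pm u)\Big]^{1/2}\exp\Big(-\frac{p_\pm}{2}\int_0^y\frac{dy'}{1\pm u}\Big)\nonumber\\
&=1-\frac{\En\pm3\Gamma}{12}\,y^2\pm\frac{\Gamma p_\pm}{12}\,y^3+O(y^4).
\label{eq:F}
\end{align}
The coefficients of $F_\pm$ are real, and follow to any order from Eq.~(\ref{eq:laurent}) by algebra alone. In $f$, the factors $e^{\pm\kappa_\pm}$ combine with $e^{i\nu_nt}$ to give $e^{\nu_ny-X_n}$. Using $dt=-i\,dy$ in Eq.~(\ref{eq:contour}), we obtain the harmonic amplitude $C^\ell_{mm'n}=\langle f\rangle$,
\begin{equation}
\boxed{\;C^\ell_{mm'n}=\frac{\Omega_\psi}{\Gamma^\ell}\,
\frac{\mathcal P^\ell_{mm'}(\nu_n)}{e^{X_n}-(-1)^{m-m'}e^{-X_n}}\;}
\label{eq:C}
\end{equation}
Here $\mathcal P^\ell_{mm'}(\nu)$ is the coefficient of $y^{2\ell-1}$ in
\begin{equation}
e^{\nu y}\,\mathcal D^\ell_{mm'}\big(F_+(y),-F_+(-y),F_-(y),F_-(-y)\big).
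\label{eq:poly}
\end{equation}
Where the denominator vanishes, Eq.~(\ref{eq:C}) is read as a limit in the parameters of the top. The only amplitudes it does not determine have $m=m'=n=0$, and our model does not use them.

Equation~(\ref{eq:C}) is our first main result. For the dominant multipole, $\mathcal D^2_{m2}=\binom{4}{2+m}^{1/2}a_+^{2+m}\bar a_-^{2-m}$, and the terms shown in Eq.~(\ref{eq:F}) give
\begin{multline}
\mathcal P^2_{m2}(\nu)=\frac16\binom{4}{2+m}^{1/2}\\
\times\Big[\nu^3-(2\En+3m\Gamma)\nu+\Gamma(2p_J+mp_L)\Big].
\label{eq:P22}
\end{multline}
The multipoles with $\ell\le4$ used in {\tt PhenomPv3HM} require $F_\pm$ through $y^7$.

Restoring the two uniform rotations, we have
\begin{equation}
D^\ell_{mm'}(R)=\sum_{n\in\mathbb Z}C^\ell_{mm'n}\,e^{-i(m\bar\alpha+m'\bar\gamma+n\psi)},
\label{eq:Dseries}
\end{equation}
where the mean angles $\bar\alpha$ and $\bar\gamma$ advance at the constant rates
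\begin{equation}
\Omega_\alpha=\Omega_++\Omega_-+\Omega_J,\qquad
\Omega_\gamma=\Omega_+-\Omega_--\Omega_L .
\end{equation}
Unitarity of $D^\ell$ and Parseval's identity give the sum rule
\begin{equation}
\sum_{m,n}\big(C^\ell_{mm'n}\big)^2=1 .
\label{eq:sumrule}
\end{equation}

All terms of $\mathcal D^\ell_{mm'}(1,-1,1,1)$ have the same sign, so $\mathcal P^\ell_{mm'}$ has degree exactly $2\ell-1$. At large $|n|$ the amplitudes therefore decay precisely as $|n|^{2\ell-1}e^{-\rho|n|}$. This decay is usually fast: $e^{-\rho}=k^2/16+O(k^4)$, and $e^{-\rho}\approx0.043$ even at $k^2=1/2$.

\subsection{Frequency-Domain Model}

We include radiation reaction as in Refs.~\cite{Chatziioannou,EFPE}. The magnitude $L$ is a prescribed smooth function of the slow time $\sigma=\eps t\in[0,1]$. Equations~(\ref{eq:eom}) and (\ref{eq:W}) hold with the instantaneous $L$ and $\bJ$. The spin magnitudes and $\chieff$ remain constant, and $\dot{\bJ}=\eps L'\Lh$, where a prime denotes $d/d\sigma$.

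The model evaluates all amplitudes and frequencies on the averaged solution
\begin{equation}
\frac{d\bar J}{dL}=\bar u(\bar J,L),\qquad
\bar J(0)=\big[J-\eps L'Z(\psi)\big]_{t=0}.
\label{eq:Jbar}
\end{equation}
The differential equation is that of Ref.~\cite{Kesden}. The shift in the initial value removes the periodic part of $J$ computed in Ref.~\cite{EFPE}. Each harmonic has the frequency and phase
\begin{align}
\Omega&=m\Omega_\alpha+m'\Omega_\gamma+n\Omega_\psi,\nonumber\\
\Theta&=\big[m\bar\alpha+m'\bar\gamma+n\psi\big]_{t=0}+\int_0^t\Omega\,dt' ,
\label{eq:Theta}
\end{align}
on which we suppress the indices. Equations~(\ref{eq:Jbar}) and (\ref{eq:Theta}) are the only integrations required, and their integrands vary on the radiation-reaction time.

Write a co-precessing multipole with $m'\ne0$ as $h^{\rm cp}_{\ell m'}=Ae^{-i\phi}$, and let $\tilde h(\omega)=\int h\,e^{i\omega t}dt$. The twisted multipoles are
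\begin{equation}
h_{\ell m}(t)=\sum_{m'}D^\ell_{mm'}\big(R(t)\big)\,h^{\rm cp}_{\ell m'}(t).
\label{eq:twist}
\end{equation}
Each harmonic contributes a chirp $CAe^{-i(\phi+\Theta)}$. As in the single-spin case~\cite{Lundgren}, we transform the chirps one at a time. The stationary point $t_0$ solves
\begin{equation}
\omega=\omega_0+\Omega(t_0),\qquad \omega_0=\dot\phi(t_0).
\end{equation}
We call a harmonic \emph{regular} if $1+\dot\Omega/\ddot\phi>0$ throughout, so that $t_0$ is unique. Since $\dot\Omega/\ddot\phi=O(v^2)$, any given harmonic is regular early enough in the inspiral. Dividing the stationary-phase expression for the chirp at $\omega$ by that for $h^{\rm cp}_{\ell m'}$ at $\omega_0$, we arrive at the model
\begin{equation}
\boxed{\;\tilde h_{\ell m}(\omega)=\sum_{m',n}
\left[\frac{C^\ell_{mm'n}\,e^{i(\Omega t-\Theta)}}{(1+\dot\Omega/\ddot\phi)^{1/2}}\right]_{t_0}
\tilde h^{\rm cp}_{\ell m'}(\omega_0)\;}
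\label{eq:model}
\end{equation}
The sum runs over a chosen finite set of regular harmonics, and a term is zero if it has no stationary point. Any frequency-domain aligned-spin model can supply $\tilde h^{\rm cp}_{\ell m'}$.

With $h=h_+-ih_\times=\sum_{\ell m}h_{\ell m}\,{}_{-2}Y_{\ell m}$, the polarisations are $\tilde h_+=[\tilde h(\omega)+\tilde h^*(-\omega)]/2$ and $\tilde h_\times=i[\tilde h(\omega)-\tilde h^*(-\omega)]/2$.

\section{Waveform assessment}
\label{sec:assess}

Our reference signal is the exact Fourier transform of Eq.~(\ref{eq:twist}), with $R(t)$ the exact solution of the radiating equations. We take $\eps\to0$ at fixed $L(\sigma)$ and $\bar J(\sigma)$, under three assumptions.
\begin{enumerate}
\item On $0\le\sigma\le1$ we have $\bar J>0$, $g\neq0$ and $u_1<u_2<u_3$.
\item Any zeros of $\Omega_\alpha+n\Omega_\psi$ as a function of $\sigma$ are simple. These are the nutational resonances of Ref.~\cite{Zhao}. We set $\eps_*=\eps$ if there are none, and $\eps_*=\eps^{1/2}$ otherwise.
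\item $A$ and $\dot\phi$ are smooth functions of $\sigma$, with $d\dot\phi/d\sigma\neq0$. The amplitude includes a window that vanishes near both ends of the interval.
\end{enumerate}

\subsection{Accuracy of the Frame}

We first show that, uniformly for $0\le t\le1/\eps$,
\begin{equation}
D^\ell_{mm'}\big(R(t)\big)=\sum_nC^\ell_{mm'n}(\bar J,L)\,e^{-i\Theta}+O(\eps_*).
\label{eq:frame}
\end{equation}
Leading-order averaging~\cite{Sanders} is not enough for this, because an $O(\eps)$ error in a frequency would accumulate to a phase of order one. A reflection symmetry removes all such errors.

\paragraph*{Equations for the angles:}
Let $Q(t)$ be the frame with third axis $\Jh$, angular velocity $\Jh\times d\Jh/dt$ and $Q(0)=1$. We describe the spins and the co-precessing frame relative to $Q$. The values of $u$ and $\Jh\cdot(\bp\times\Lh)$ determine $\psi$. The states with given $L$, $J$ and $\psi$ are related by a rotation of the system about $\Jh$ and a rotation of the frame about $\Lh$, which shift $\bar\alpha$ and $\bar\gamma$. These rotations act freely unless $\Lh$ and $\bp$ are both parallel to $\Jh$, which would require a double root. So $\vartheta_j=(\psi,\bar\alpha,\bar\gamma)$ are smooth coordinates, and Eq.~(\ref{eq:Dseries}) holds exactly for $Q^{-1}R$ with the instantaneous $L$ and $J$. The exact equations of motion have the form
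\begin{equation}
\dot J=\eps L'u,\qquad \dot\vartheta_j=\Omega_j(J,L)+\eps L'w_j .
\label{eq:slowfast}
\end{equation}

Radiation reaction commutes with both rotations, so the $w_j$ depend only on $\psi$, $J$ and $L$. It also commutes with reflection of $\bL$ and $\bS_i$ in the $xz$ plane of $Q$, accompanied by $a_\pm\to\bar a_\pm$. This reflection reverses the conservative motion, and since the coefficients in Eq.~(\ref{eq:aseries}) are real it sends $\vartheta_j\to-\vartheta_j$. Hence each $w_j$ is odd in $\psi$. The function $u$ is even and $Z$ is odd.

If $f(\psi,J,\sigma)$ is smooth, periodic and odd in $\psi$, then
\begin{equation}
\int_0^tf\,dt'=O(1)\qquad\text{for }t\le1/\eps .
\label{eq:odd}
\end{equation}
Indeed, $\Omega_\psi^{-1}\int_0^\psi f\,d\psi'$ is periodic and hence bounded, and by Eq.~(\ref{eq:slowfast}) its time derivative is $f+O(\eps)$.

\paragraph*{Magnitude of $\bJ$:}
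Let $J_1=J-\eps L'Z$. Equations~(\ref{eq:Z}) and (\ref{eq:slowfast}) give
\begin{align}
\dot J_1={}&\eps L'\bar u(J_1,L)-\eps^2L''Z+O(\eps^3)\nonumber\\
&+\eps^2L'^2\big(Z\,\partial_J\bar u-w_\psi\partial_\psi Z-u\,\partial_JZ-\partial_LZ\big).
\end{align}
Every term of order $\eps^2$ is odd, so by Eq.~(\ref{eq:odd}) its integral is $O(\eps^2)$. Since $J_1(0)=\bar J(0)$, Gr\"onwall's inequality gives $J_1-\bar J=O(\eps^2)$, that is,
\begin{equation}
J=\bar J+\eps L'Z+O(\eps^2).
\label{eq:Jexp}
\end{equation}
For small $\eps$ this also keeps the exact solution in the region where the roots are distinct.

\paragraph*{Phases:}
Substituting Eq.~(\ref{eq:Jexp}) into Eq.~(\ref{eq:slowfast}), we find
\begin{equation}
\dot\vartheta_j=\Omega_j(\bar J,L)+\eps L'\big(Z\,\partial_J\Omega_j+w_j\big)+O(\eps^2).
\end{equation}
The bracket is again odd. Therefore $\vartheta_j=\vartheta_j(0)+\int_0^t\Omega_j(\bar J,L)\,dt'+O(\eps)$, which proves Eq.~(\ref{eq:frame}) for $Q^{-1}R$.

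\paragraph*{Direction of $\bJ$:}
We have $\dot Q=\eps QM$, where $M$ is the antisymmetric matrix of the vector $(L'/J)\,\hat{\mathbf z}\times\Lh$ in the frame $Q$. The case $(\ell,m,m')=(1,1,0)$ of Eq.~(\ref{eq:C}) gives
\begin{equation}
\hat L_x-i\hat L_y=\frac{\Omega_\psi}{\Gamma}\sum_n
\frac{\Omega_++\Omega_-+n\Omega_\psi}{\cosh(x_++x_-+n\rho)}\,e^{-i(\bar\alpha+n\psi)} .
\label{eq:Lperp}
\end{equation}
This evaluates the coefficients of Ref.~\cite{Zhao} in closed form.

Let $B=\eps\int_0^tM\,dt'$. Replacing $J$ and the angles by their averaged values changes $B$ by $O(\eps)$. One integration by parts then bounds the sum of the non-resonant terms of Eq.~(\ref{eq:Lperp}) by $O(\eps)$. There are finitely many resonant terms, and each contributes $O(\eps^{1/2})$ by stationary phase. So $B=O(\eps_*)$, and
\begin{equation}
Q=1+QB-\eps\int_0^tQMB\,dt'=1+O(\eps_*).
\end{equation}
This completes the proof of Eq.~(\ref{eq:frame}).

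\subsection{Mismatch Computation}

We consider the signal $h$ generated by one co-precessing multipole $(\ell,m')$, with the norm
\begin{equation}
\|h\|^2=\sum_m\int|\tilde h_{\ell m}|^2\,\frac{d\omega}{2\pi}=\int|A|^2dt .
\end{equation}
This is the squared strain integrated over time and over all directions of observation. Let $\mathcal I$ be the set of pairs $(m,n)$ retained in Eq.~(\ref{eq:model}), and let $h_{\mathcal I}$ be the resulting model. Our second main result is
\begin{equation}
\boxed{\;\frac{\|h-h_{\mathcal I}\|}{\|h\|}=\Pout^{1/2}+O(\eps_*)\;}
\label{eq:error}
\end{equation}
where
\begin{equation}
\Pout=1-\frac{\int|A|^2\sum_{\mathcal I}\big(C^\ell_{mm'n}\big)^2d\sigma}{\int|A|^2d\sigma}.
\end{equation}

The error has three contributions. First, using the series in Eq.~(\ref{eq:frame}) changes $h$ by $O(\eps_*)\|h\|$.

Second, we omit the harmonics outside $\mathcal I$. In their squared norm, the diagonal terms sum to $\Pout\|h\|^2$ by Eq.~(\ref{eq:sumrule}). The cross terms oscillate at the non-zero frequencies $(n-n')\Omega_\psi$ and have smooth, compactly supported amplitudes. Two integrations by parts bound their sum by $O(\eps^2)\|h\|^2$. The omitted part therefore has relative norm $\Pout^{1/2}+O(\eps)$.

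Third, we apply stationary phase to each retained chirp and to $h^{\rm cp}_{\ell m'}$. In the variable $\sigma$, these integrals have a smooth, compactly supported amplitude, a large parameter $1/\eps$, and a phase with non-vanishing second derivative. The leading term is $O(\eps^{-1/2})$, and the remainder is $O(\eps^{1/2})$ uniformly in $\omega$. Outside the range of frequencies swept by the chirp, the integral decays faster than any power of $\eps/(1+|\omega|)$ (Theorems 7.7.5 and 7.7.1 of Ref.~\cite{Hormander}). Since $\|h\|\propto\eps^{-1/2}$, the relative error is $O(\eps)$. The triangle inequality now gives Eq.~(\ref{eq:error}).

A relative error $\delta<1$ implies an overlap of at least $(1-\delta^2)^{1/2}$. The mismatch in this norm, with no optimisation over parameters, is therefore at most about $\Pout/2$ as $\eps\to0$. It can be computed from Eq.~(\ref{eq:C}) before any waveform is generated. Errors from several multipoles add by the triangle inequality, and a bounded noise weighting multiplies the absolute error by at most a constant.

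The harmonics with $|n|>N$ carry a fraction $O(N^{4\ell-2}e^{-2\rho N})$ of the power. A harmonic that is not regular can also be retained, provided $1+\dot\Omega/\ddot\phi$ has finitely many zeros. We multiply it by a smooth cutoff that vanishes near those zeros and transform each remaining branch, with the usual $\pi/2$ phase shift where the chirp is reversed. The argument above is unchanged if the power removed by the cutoff is counted in $\Pout$. In this way $\Pout$ can be made as small as desired.

\subsection{Comparison with Earlier Prescriptions}

The {\tt Phenom} models and SUA both have the form
\begin{equation}
\tilde h^{\rm old}_{\ell m}(\omega)=\tilde h^{\rm cp}_{\ell m'}(\omega)\sum_{|j|\le j_{\max}}c_j\,D^\ell_{mm'}\big(R(t_\omega+jT)\big),
\label{eq:old}
\end{equation}
where $\dot\phi(t_\omega)=\omega$, $T=|\ddot\phi(t_\omega)|^{-1/2}$ and the $c_j$ are constants~\cite{SUA,pyEFPEHM}. The {\tt Phenom} prescription is $j_{\max}=0$ and $c_0=1$. We give both methods the exact frame, so that only the Fourier transform is tested.

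Insert Eq.~(\ref{eq:frame}) into Eq.~(\ref{eq:old}). For the harmonic $n'$, the derivative of the phase with respect to $\omega$ is
\begin{equation}
t_\omega-\frac{\Omega_{n'}(t_\omega)}{\ddot\phi(t_\omega)}+O(\eps^{-1/2}).
\end{equation}
For the harmonic $n$ of Eq.~(\ref{eq:model}) it is $t_0(\omega)$. The difference is $\Delta_{nn'}(\omega)/\eps+O(\eps^{-1/2})$, where $\Delta_{nn'}$ does not depend on $\eps$. We assume that, for every $(m,n)\in\mathcal I$ and every $n'$, this function vanishes only at isolated frequencies. For analytic $L$ and $\dot\phi$, the assumption fails only if two of these time-frequency tracks coincide identically.

In the inner product of two such terms, we remove small neighbourhoods of the zeros of $\Delta_{nn'}$ and integrate by parts on the rest. This shows that the inner product is $o(\|h\|^2)$. The sum over $n'$ converges uniformly, so $\langle h^{\rm old},h_{\mathcal I}\rangle=o(\|h\|^2)$. By the estimates of the previous subsection, $\langle h,h_{\mathcal I}\rangle$ and $\|h_{\mathcal I}\|^2$ both equal $[1-\Pout+o(1)]\|h\|^2$. The Cauchy-Schwarz inequality applied to $\langle h-h^{\rm old},h_{\mathcal I}\rangle$ then gives
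\begin{equation}
\liminf_{\eps\to0}\frac{\|h-h^{\rm old}\|}{\|h\|}\ge(1-\Pout)^{1/2}
\label{eq:lower}
\end{equation}
for every fixed $j_{\max}$. At fixed source parameters, the limiting error of Eq.~(\ref{eq:old}) is thus as large as the signal, while that of Eq.~(\ref{eq:model}) can be made arbitrarily small.

A real binary has finite $\eps$, and the following estimate indicates where the difference matters. Expanding the stationary value of $\omega t-\phi-\Theta$ about $t_\omega$ shows that the {\tt Phenom} prescription omits a phase $\delta\Psi\simeq\Omega^2/(2\ddot\phi)$ from each harmonic. Take $m'=2$, so that $\ddot\phi\simeq192\eta v^{11}/5$, and a harmonic displaced by the leading-order precession frequency of the primary spin~\cite{Apostolatos}. Then
\begin{equation}
\delta\Psi\simeq\frac{5}{384}\Big(2+\frac{3m_2}{2m_1}\Big)^2\frac{J^2v}{\eta}.
\end{equation}
This is about $0.1$ rad for mass ratio 3, $J=1.2$ and $v=0.2$. It is about $1.3$ rad for $\eta=0.01$, $J=0.9$ and $v=0.3$. A harmonic displaced twice as far has four times the error.

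SUA restores this phase order by order, and works well when the phase is small. We therefore expect the gain in accuracy over SUA to be significant mainly for very unequal masses. For comparable masses the gain over SUA lies in the explicit spectrum and its known truncation error.

\subsection{Limiting Cases}
\label{sec:limits}

We check Eq.~(\ref{eq:C}) against two known results.

\paragraph*{No nutation:}
As $u_2\to u_1$ we have $\rho\to\infty$ and $\Omega_\psi\to2\lambda$, and only $n=0$ survives. Equation~(\ref{eq:x}) gives $\sinh^2x_+=(u_3-u_1)/(1+u_1)$, and Eq.~(\ref{eq:theta}) gives $\Omega_+=\lambda c$ with $c=\coth x_+$. For $m=2$, the three terms in the bracket of Eq.~(\ref{eq:P22}) are
\begin{equation}
\lambda^3\big[64c^3-16c(3c^2-2)+8c(c^2-1)\big]=24\lambda^3c(c^2+1).
\end{equation}
Since $\sinh4x_+=4c(c^2+1)\sinh^4x_+$, we obtain $C^2_{220}=(1+u_1)^2/4=\cos^4(\beta/2)$. This is the amplitude for simple precession~\cite{Lundgren,Fairhurst}.

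\paragraph*{The opening angle:}
For $D^1_{00}=u$, Eq.~(\ref{eq:poly}) gives $\mathcal P^1_{00}=-2\nu$, and so
\begin{equation}
u-\bar u=-\frac{2\Omega_\psi^2}{\Gamma}\sum_{n\ge1}\frac{n\cos n\psi}{\sinh n\rho}.
\end{equation}
This is Jacobi's series for $\sn^2$ (Sec.~22.11 of Ref.~\cite{DLMF}), for any nutation amplitude. Integrating it gives the function needed in Eq.~(\ref{eq:Jbar}),
\begin{equation}
Z=-\frac{2\Omega_\psi}{\Gamma}\sum_{n\ge1}\frac{\sin n\psi}{\sinh n\rho}.
\end{equation}

\section{Discussion and Future}
\label{sec:discussion}

We have found the exact harmonic content of orbit-averaged two-spin precession for all GW multipoles, and used it to twist up a non-precessing signal directly in the frequency domain. For slow inspirals the model reproduces the twisted signal up to a known truncation error. The prescription used from {\tt PhenomPv3HM} to {\tt PhenomXPNR}, and its SUA refinement at any fixed order, generically do not have this property.

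Our error estimates concern the twisting-up step alone. They do not cover errors in the co-precessing multipoles, including the asymmetry between $\pm m'$. Nor do they cover spin-spin couplings beyond leading order, the difference between $\Lh$ and the normal to the orbital plane, or oscillations of the flux over a nutation period. Several of these effects are included, at least approximately, in Refs.~\cite{XPNR,pyEFPEHM}. The constants in our remainders are not uniform near $J=0$ or near a double root of Eq.~(\ref{eq:cubic}).

We make no claim of accuracy for the merger, where the time scales do not separate. Equation~(\ref{eq:model}) does have a natural continuation there. When $C$ and $\Omega$ are constant, each term reduces to $Ce^{-i\Theta(0)}\tilde h^{\rm cp}_{\ell m'}(\omega-\Omega)$, which is exact for any signal, including a ringdown. A complete model could join our amplitudes and frequencies to values calibrated to NR. Such a model would need to be implemented, validated and timed, since each harmonic requires the co-precessing multipole at its own shifted frequency.

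Each term of Eq.~(\ref{eq:model}) has an amplitude and a frequency that vary only on the radiation-reaction time. This should make the terms suitable for coarse frequency grids, and for extending harmonic searches~\cite{Dhurkunde,Zhou} to two spins. Finally, the orbit-averaged precession equations of eccentric binaries differ from Eq.~(\ref{eq:eom}) only by a rescaling of time~\cite{EFPE}, so Eq.~(\ref{eq:C}) also gives the harmonics of the corresponding frame for eccentric orbits.

\end{document}
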